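# Outlook from a Gluino Discovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gluino discovery would guarantee both an energy and a rate for chargino production at a lepton collider, without any need for universality. At leading order in the MSSM, any mixture of universal, gauge and anomaly mediation gives $m_{\chi^\pm}^2\le m_W^2+(3m_\chi+m_{\tilde g})^2/16$ when $m_{\tilde g}-m_\chi\ge44$ GeV, whatever $\mu$, $\tan\beta$ and the CP phases. No sneutrino spectrum can reduce the chargino pair cross section below $\frac59v^3$ times the point cross section, where $v$ is the chargino velocity.

## 1 Introduction

When LEP started up, a hadron collider had already found the $W$ and $Z$. Their masses told LEP where to run, and their gauge couplings told it how many events to expect. Could a discovery of supersymmetry do the same for the next lepton collider?

In his outlook at SUSY07, Ellis argued that the LHC would determine the energy required [1,2]. For example, a gluino below 1.7 TeV would point to a neutralino pair threshold below 650 GeV. That inference assumed unified gaugino masses and the coannihilation region, as in the constrained version (CMSSM) of the minimal supersymmetric Standard Model (MSSM). It concerned an invisible final state, and came with no minimum rate.

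The high-luminosity LHC should be able to discover gluinos up to about 3 TeV [3], so the question remains topical. Here I replace the CMSSM estimate by two inequalities, one for the threshold of a charged final state and one for its cross section. Both hold throughout the parameter space of the R-conserving MSSM, and neither uses the relic density. I work with tree-level masses and amplitudes and one-loop running, and return to higher orders in Section 8.

## 2 What is Known Already?

Let $m_\chi$ be the lightest neutralino mass, $m_{\chi^\pm}$ the lighter chargino mass, and $m_{\tilde g}=|M_3|$. It has long been known that $m_{\chi^\pm}^2\le m_W^2+\min(|M_2|^2,|\mu|^2)$ [4]. There are also upper bounds on $m_\chi$ in terms of $M_1$ and $M_2$ [5], which have been evaluated in gravity, anomaly and mirage mediation [6]. These become statements about the gluino only after the gaugino mass ratios have been chosen.

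When the ratios are free, there may still be a sum rule among $M_1$, $M_2$ and $M_3$ [7,8]. Asai *et al.* [9] turned one such rule into triangle inequalities for the gaugino masses, in a model with decoupled higgsinos. That is the closest antecedent of the mass bound below. However, a gluino signal need not reveal whether the missing energy is carried by a bino, a wino, a higgsino or a mixture. Recent surveys of these spectra are numerical [10].

Sneutrino exchange is known to interfere destructively in chargino production [11]. A scan for the worst case at the ILC, with positive $M_2$ and $\mu$, found the smallest rates for a wino with $m_{\tilde\nu}\sim\sqrt s/2$ [12].

To my knowledge, neither the mass inequality for arbitrary mixing, Eqs. (3)–(5), nor the lower bounds on the rate, Eqs. (13) and (14), have been given before.

## 3 A Paradigm: Two Sources of Gaugino Mass

Any combination of a universal gaugino mass, gauge mediation by complete, degenerate SU(5) multiplets and anomaly mediation gives at one loop [7,13]

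$$M_i/g_i^2=\Lambda_0+b_i\Lambda_1,\qquad b_i=(33/5,\,1,\,-3), \tag{1}$$

where $g_1^2=\frac53g'^2$. I allow $\Lambda_0$ and $\Lambda_1$ to be arbitrary complex numbers, and call this the mirage family. It contains the CMSSM.

The gluino mass alone now says nothing about the other thresholds. Taking $\Lambda_0\simeq3\Lambda_1$ and $|\mu|$ large keeps the gluino light while all the charginos and neutralinos become heavy. Conversely, a small $|\mu|$ gives a light chargino however heavy the gluino may be.

What survives is the sum rule obtained by eliminating the two sources, $M_2/g_2^2=\kappa_1M_1/g_1^2+\kappa_3M_3/g_3^2$, or

$$M_2=w_1M_1+w_3M_3,\qquad w_i=\kappa_i\,g_2^2/g_i^2. \tag{2}$$

Other two-source families obey similar rules, as listed in Table 1. For numerical illustrations I use $\alpha_i^{-1}=(57.0,\,31.2,\,11.9)$, the one-loop Standard Model values at 2 TeV, for which $s_W^2\equiv\sin^2\theta_W=0.247$.

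| Family | Sources of $M_i/g_i^2$ | $\kappa_1,\ \kappa_3$ | $w_1,\ w_3$ | $r$ |
|---|---|---|---|---|
| Mirage | $(1,1,1)$, $(\frac{33}5,1,-3)$ | $\frac5{12},\ \frac7{12}$ | 0.76, 0.22 | $\frac14$ |
| Anomaly + higgsino loop [9] | $(\frac{33}5,1,-3)$, $(\frac35,1,0)$ | $\frac53,\ \frac{10}3$ | 3.04, 1.27 | 1 |
| SU(5), **1** + **24** [14] | $(1,1,1)$, $(-1,-3,2)$ | $\frac53,\ -\frac23$ | 3.04, −0.25 | 1 |
| SU(5), **1** + **200** [14] | $(1,1,1)$, $(10,2,1)$ | $\frac19,\ \frac89$ | 0.20, 0.34 | $\frac1{15}$ |
| SU(5), **1** + **75** [14] | $(1,1,1)$, $(-5,3,1)$ | $-\frac13,\ \frac43$ | −0.61, 0.51 | $\frac15$ |

*Table 1. Gaugino sum rules. The last column is $r=|w_1|\tan^2\theta_W=\frac35|\kappa_1|$.*

## 4 How Heavy Can the Chargino Be?

The first result assumes no relation among the gaugino masses.

*Let $M_1$, $M_2$ and $\mu$ be arbitrary complex numbers, and let $\tan\beta$ be arbitrary. For any $w>0$ with $r\equiv w\tan^2\theta_W\le1$,*

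$$m_{\chi^\pm}^2\le m_W^2+k^2, \tag{3}$$

*where*

$$k=\max\Big\{w\,m_\chi+|M_2-wM_1|,\ \ m_\chi+\big(1-\sqrt{1-r}\big)m_W\Big\}. \tag{4}$$

*For any complex $w\neq0$, with $r=|w|\tan^2\theta_W$ unrestricted, (3) holds with the larger value*

$$k=\max\Big\{|w|\,m_\chi+|M_2-wM_1|,\ \ m_\chi+m_W\Big\}+\sqrt r\,m_W. \tag{5}$$

Choosing $w=w_1$ turns $|M_2-wM_1|$ into $|w_3|m_{\tilde g}$. The bound then involves only the two masses that characterize a gluino signal. Eq. (4) covers the first four rows of Table 1, and Eq. (5) covers the last. In the mirage family, rounding upwards,

$$k=\max\{0.762\,m_\chi+0.223\,m_{\tilde g},\ \ m_\chi+11\ {\rm GeV}\}. \tag{6}$$

Since $w_1+w_3<1$ and $w_3<\frac14$, both entries are at most $(3m_\chi+m_{\tilde g})/4$ when $m_{\tilde g}-m_\chi\ge44$ GeV. This is the rule quoted in the abstract. Apart from the small $m_W^2$ term, *the chargino lies no more than a quarter of the way from the neutralino to the gluino.*

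There is little room to improve (4). As $|\mu|\to\infty$, we have $m_\chi\to\min(|M_1|,|M_2|)$ and $m_{\chi^\pm}\to|M_2|$. Fix the desired $m_\chi$ and $m_{\tilde g}$, and put $k_0=w_1m_\chi+|w_3|m_{\tilde g}$.

- If $k_0\ge m_\chi$, take $M_1=m_\chi$ and $M_2=k_0$.
- If $k_0<m_\chi$, then $w_1<1$. Take $M_2=m_\chi$ and $M_1=(m_\chi+|w_3|m_{\tilde g})/w_1>m_\chi$.

Each choice satisfies (2) for a suitable sign of $M_3$, and gives $m_{\chi^\pm}\to\max(k_0,m_\chi)$. The bound on $m_{\chi^\pm}$ therefore exceeds the true supremum by at most $m_W^2/2k+(1-\sqrt{1-r})m_W$. In the mirage family with $k\ge500$ GeV this is less than 18 GeV, and it is less than 7 GeV when the first entry in (4) dominates.

## 5 Deriving the Mass Bound

Without mixing, the bound would follow from the triangle inequality. The difficulty is that mixing can lower $m_\chi$ by an amount of order $m_Z$, which depends on two phases. The strategy is to show that a heavy chargino forbids too large a downward shift.

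Rephase the gauginos and higgsinos oppositely so that $\mu\ge0$, which leaves $|M_2-wM_1|$ unchanged. The mass matrices are

$$C=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix}$$

and the symmetric matrix $N$ defined for $x\in\mathbb C^4$ by

$$x^TNx=M_1x_1^2+M_2x_2^2+2m_Z(c_Wx_2-s_Wx_1)(c_\beta x_3-s_\beta x_4)-2\mu x_3x_4 .$$

The masses are their singular values, and $m_W=c_Wm_Z$. Write $m=m_\chi$ and $\xi=\sin2\beta\in[0,1]$. Take $k$ from (4), so that $k>m$, and suppose that (3) is false.

**(i) The chargino determinant.** Define

$$T=|M_2|^2+\mu^2+2\xi\mu\,{\rm Re}M_2\ \ge\ 2|M_2|\mu(1-\xi)\ \ge\ 0.$$

Direct expansion gives

$$\det(C^\dagger C-\lambda^2-m_W^2)=(|M_2|^2-\lambda^2)(\mu^2-\lambda^2)-m_W^2T-m_W^4(1-\xi^2).$$

By supposition, the left side is positive for all $0\le\lambda\le k$. The product on the right therefore cannot vanish in this interval. With $E=|M_2|^2-k^2$ and $D=\mu^2-k^2$, it follows that

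$$|M_2|>k,\qquad \mu>k,\qquad DE>m_W^2T. \tag{7}$$

**(ii) Choosing a phase.** For $0\le y\le m_W^2$, the points

$$p(y)=\frac{DM_2-y\xi\mu}{D+y}$$

form a straight segment in the complex plane. Using $T-E-D=2\xi\mu\,{\rm Re}M_2+2k^2$, one finds

$$(D+y)^2\big(|p|^2-k^2\big)=(D+y)(DE-yT)+yD^2+y^2(T+\xi^2\mu^2-k^2).$$

The first term is positive by (7). The last is non-negative, since

$$T+\xi^2\mu^2-k^2\ \ge\ 2k^2(1-\xi)-k^2(1-\xi^2)=k^2(1-\xi)^2 .$$

Thus $|p|>k$ on the whole segment. Let $p_0$ be its point nearest the origin, and set $u=\bar p_0/|p_0|$. By convexity, ${\rm Re}(up)\ge|p_0|>k$ along the segment.

Now define

$$A_i={\rm Re}(uM_i),\qquad \tau=\xi\,{\rm Re}\,u,\qquad \Sigma(\lambda)=m_Z^2\,\frac{\lambda+\tau\mu}{\mu^2-\lambda^2}.$$

The two ends of the segment give $A_2-k>0$ and $A_2-k>c_W^2\Sigma(k)$. Moreover, (4) implies $A_2-wA_1\le|M_2-wM_1|\le k-wm$. Hence

$$w(A_1-m)\ \ge\ A_2-k\ >\ \max\{0,\ c_W^2\Sigma(k)\}. \tag{8}$$

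**(iii) Eliminating the higgsinos.** Regard $\Phi(x)={\rm Re}(x^TNx)-m|x|^2$ as a quadratic form on $\mathbb R^8$. In the neutralino mass basis its eigenvalues are seen to be $\pm m_j-m$, where $m_j$ are the four masses. Since $m$ is the smallest mass, at most three eigenvalues are positive. A four-dimensional subspace on which $\Phi$ is positive definite would thus be a contradiction.

Write $u=e^{2i\theta}$, and take $x_{1,2}=e^{i\theta}\rho_{1,2}$ with $\rho_{1,2}$ real. Put

$$\rho=c_W\rho_2-s_W\rho_1,\qquad h_\pm=\frac{x_3\mp x_4}{\sqrt2},\qquad n_\pm=\frac{c_\beta\pm s_\beta}{\sqrt2}.$$

Then

$$\begin{aligned}\Phi={}&(A_1-m)\rho_1^2+(A_2-m)\rho_2^2+2m_Z\rho\sum_\pm n_\pm(\cos\theta\,{\rm Re}\,h_\pm-\sin\theta\,{\rm Im}\,h_\pm)\\&+(\mu-m)\big[({\rm Re}\,h_+)^2+({\rm Im}\,h_-)^2\big]-(\mu+m)\big[({\rm Im}\,h_+)^2+({\rm Re}\,h_-)^2\big].\end{aligned}$$

Complete the four higgsino squares. Because $n_\pm^2\cos^2\theta+n_\mp^2\sin^2\theta=(1\pm\tau)/2$, the term left over is

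$$-\frac{m_Z^2\rho^2}{2}\left[\frac{1+\tau}{\mu-m}-\frac{1-\tau}{\mu+m}\right]=-\Sigma(m)\rho^2 .$$

Fix ${\rm Im}\,h_+$ and ${\rm Re}\,h_-$ so that the two negative squares vanish. This defines a four-dimensional subspace, with coordinates $\rho_1$, $\rho_2$, ${\rm Re}\,h_+$ and ${\rm Im}\,h_-$. On it, $\Phi$ is the sum of the two positive higgsino squares and

$$\Phi_G=(A_1-m)\rho_1^2+(A_2-m)\rho_2^2-\Sigma(m)(c_W\rho_2-s_W\rho_1)^2 . \tag{9}$$

It remains to show that $\Phi_G$ is positive definite.

**(iv) Positivity.** Both $A_1-m$ and $A_2-m$ are positive by (8), which settles the case $\Sigma(m)\le0$. If $\Sigma(m)>0$, the Cauchy–Schwarz inequality shows that it suffices to prove

$$S\equiv\frac{s_W^2}{A_1-m}+\frac{c_W^2}{A_2-m}<\frac1{\Sigma(m)}. \tag{10}$$

In this case $m+\tau\mu>0$, so $\Sigma_k\equiv\Sigma(k)$ is also positive. Put $d=k-m$. The identity

$$\frac{m_Z^2}{\Sigma(\lambda)}=\tau\mu-\lambda+\frac{\mu^2(1-\tau^2)}{\lambda+\tau\mu},$$

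together with $|\tau|\le1$, gives

$$\frac1{\Sigma(m)}\ge\frac1{\Sigma_k}+\frac d{m_Z^2}. \tag{11}$$

On the other hand, (8) gives, with $\gamma=1-\sqrt{1-r}$,

$$S<\frac r{\Sigma_k}+\frac1{\Sigma_k+d/c_W^2}\le\frac r{\Sigma_k}+\frac{1-r}{\Sigma_k}+\frac{\gamma^2c_W^2}{d}. \tag{12}$$

The last step is Cauchy–Schwarz applied to $1=(\sqrt{1-r}+\gamma)^2$. The second entry in (4) says that $d\ge\gamma m_W$, or $\gamma^2c_W^2/d\le d/m_Z^2$. Thus (11) and (12) imply (10). This is the required contradiction, and proves (3) with (4).

**(v) Complex $w$.** Now take $k$ from (5), and again suppose that (3) fails. Step (i) still gives $|M_2|,\mu>k$. Consequently

$$|M_2|-m>m_W,\qquad |w|(|M_1|-m)>\sqrt r\,m_W .$$

The lightest neutralino supplies a non-zero vector with $Nx=m\bar x$. Writing $h=(x_3,x_4)$, the rows of this equation imply

$$(|M_1|-m)|x_1|\le s_Wm_Z|h|,\qquad(|M_2|-m)|x_2|\le c_Wm_Z|h|,$$

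$$(\mu-m)|h|\le m_Z(s_W|x_1|+c_W|x_2|).$$

The first two inequalities show that $h\ne0$. Substituting them into the third, and using $s_W^2m_Z^2=rm_W^2/|w|$, gives

$$\mu-m\le\frac{s_W^2m_Z^2}{|M_1|-m}+\frac{m_W^2}{|M_2|-m}<(\sqrt r+1)m_W\le k-m .$$

This contradicts $\mu>k$, and proves (3) with (5).

## 6 Can Sneutrinos Hide the Chargino?

An open channel is useful only if its rate is large enough, and sneutrino exchange can cancel the S-wave amplitude for wino production. The second result limits the damage.

Define the unpolarized ratio and the chargino velocity

$$R=\frac{\sigma(e^+e^-\to\chi^+\chi^-)}{4\pi\alpha^2/3s},\qquad v=\sqrt{1-4m_{\chi^\pm}^2/s}.$$

I neglect the lepton mass and Yukawa coupling and the $Z$ width, so the result applies equally to muon beams.

*Suppose that $s_W^2\le\frac14$, $s\ge2m_Z^2$ and the channel is open. For any chargino composition, and any sneutrino masses and flavour mixing,*

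$$R\ge\frac59\,v^3 . \tag{13}$$

*Moreover, with $a=1/(2s_W^2)$ and $\delta=m_Z^2/(s-m_Z^2)$,*

$$R\ge\frac{[a-(a-1)\delta]^2}{4}\;\frac{(3+v^2)\,v^3}{3+v^2+4(a-1)^2v^2}. \tag{14}$$

The starting point is the Born cross section, Eqs. (12)–(19) of [11]. If $z$ is the cosine of the angle between the $e^-$ and the $\chi^-$, it can be written as $R=R_L+R_R$, with

$$R_{L,R}=\frac{3v}{32}\int_{-1}^1W_{L,R}\,dz,$$

$$W_L=|Q_{LL}|^2(1+vz)^2+|Q_{LR}|^2(1-vz)^2+2(1-v^2)\,{\rm Re}(Q_{LL}Q_{LR}^*).$$

The expression for $W_R$ follows by exchanging $L\leftrightarrow R$. The charges are

$$Q_{LL}=1+(\tfrac12-s_W^2)X_L,\qquad Q_{RL}=1-s_W^2X_L,\qquad Q_{RR}=1-s_W^2X_R,$$

$$Q_{LR}=1+(\tfrac12-s_W^2)X_R+\frac{a\,s\cos^2\phi_R}{t-m_{\tilde\nu}^2},$$

where $\phi_{L,R}$ are the chargino mixing angles and

$$X_{L,R}=(1+\delta)\,\frac{\frac34+\frac14\cos2\phi_{L,R}-s_W^2}{s_W^2c_W^2}.$$

Flavour mixing replaces the sneutrino propagator by a sum of propagators, which again enters only $Q_{LR}$. I therefore allow $Q_{LR}$ to be an arbitrary complex function of $z$.

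Completing the square in this function gives

$$W_L=\left|(1-vz)Q_{LR}+\frac{1-v^2}{1-vz}Q_{LL}\right|^2+Q_{LL}^2F(z), \tag{15}$$

$$F(z)=(1+vz)^2-\frac{(1-v^2)^2}{(1-vz)^2}\ \ge\ 0 .$$

This separation is similar in spirit to the beamline spin basis used for top quarks [15]. The second term in (15) contains no sneutrino contribution, and

$$\int_{-1}^1F\,dz=2+\tfrac23v^2-2(1-v^2)=\tfrac83v^2 .$$

Completing the square in $Q_{RR}$ likewise gives $W_R\ge Q_{RL}^2F(-z)$. Hence

$$R_L\ge\tfrac14v^3Q_{LL}^2,\qquad R_R\ge\tfrac14v^3Q_{RL}^2 . \tag{16}$$

For $s_W^2\le\frac14$ we have $X_L\ge(\frac12-s_W^2)/(s_W^2c_W^2)\ge\frac43$, so that

$$Q_{LL}^2+Q_{RL}^2=2+(1-4s_W^2)X_L+\big[(\tfrac12-s_W^2)^2+s_W^4\big]X_L^2\ \ge\ 2+\tfrac18X_L^2\ \ge\ \tfrac{20}9 .$$

This proves (13).

To obtain (14), use the exact right-handed rate,

$$R_R=\frac v{16}\Big[(3+v^2)(Q_{RL}^2+Q_{RR}^2)+6(1-v^2)Q_{RL}Q_{RR}\Big],$$

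and note that $Q_{RR}\ge-\delta$. With $q=\max(Q_{RL}-\delta,0)$, we then have

$$R_R\ge\frac{v(3+v^2)}{16}\,q^2 .$$

This is immediate if $q=0$ or $Q_{RR}\ge0$. Otherwise the cross term is negative, and the bracket is at least $(3+v^2)(Q_{RL}+Q_{RR})^2\ge(3+v^2)q^2$.

The charges also obey $Q_{LL}+(a-1)Q_{RL}=a$, whence $0<a-(a-1)\delta\le Q_{LL}+(a-1)q$. Cauchy–Schwarz and the first inequality in (16) now give

$$[a-(a-1)\delta]^2\le R\left[\frac4{v^3}+\frac{16(a-1)^2}{v(3+v^2)}\right],$$

which is (14).

How close can a model come to these bounds? Consider the heavy limit $\delta\to0$, and a pure wino with $m_{\tilde\nu}=m_{\chi^\pm}$. Then $W_R=0$, $Q_{LL}=a$ and $t-m_{\tilde\nu}^2=-s(1-vz)/2$, so that

$$W_L=2a^2v^2(1-z^2)\,\frac{1+vz}{1-vz}.$$

The part even in $z$ is at most $2a^2v^2(1-z^2+2v^2z^2)$, which gives $R\le\frac14a^2v^3(1+v^2)$. Comparing with (14), the infimum over the MSSM in this limit is

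$$R_{\min}=\frac{v^3}{16s_W^4}\,\big[1+O(v^2)\big]. \tag{17}$$

The power $v^3$ in (13) is therefore optimal, and (14) has the optimal threshold coefficient for heavy charginos. This also proves that the configuration found by scanning in [12] is asymptotically the worst case near threshold, even when phases and flavour mixing are allowed.

Since (15) holds at each angle, it can also be integrated over any restricted range of production angles. Polarization helps too. For $(P_{e^-},P_{e^+})=(-0.8,+0.3)$ the ratio becomes $2.34R_L+0.14R_R$, which is at least $1.04\,v^3$ because $Q_{LL}\ge\frac43$.

## 7 From the LHC to a Lepton Collider

The two results can now be combined. Suppose that a hadron collider establishes upper limits on $m_{\tilde g}$ and $m_\chi$ from a signal. Since $k$ is non-decreasing in both masses, these limits may be inserted directly into (4) or (5). Put $\bar m^2=m_W^2+k^2$.

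*For each family in Table 1, the chargino channel is open at every $\sqrt s>2\bar m$, and*

$$\sigma\ \ge\ \frac{20\pi\alpha^2}{27s}\left(1-\frac{4\bar m^2}s\right)^{3/2}\ \ge\ 55\ {\rm fb}\ \frac{1\ {\rm TeV}^2}{s}\left(1-\frac{4\bar m^2}s\right)^{3/2}, \tag{18}$$

*independently of $\mu$, $\tan\beta$, the CP phases and the sfermion spectrum.*

The numerical form uses $\alpha\ge1/128$. Table 2 gives examples in the mirage family.

| $m_{\tilde g}$ (TeV) | $m_\chi$ (TeV) | Threshold at most (TeV) | Chosen $\sqrt s$ (TeV) | $\sigma$ at least (fb) |
|---|---|---|---|---|
| 2.5 | 0 | 1.13 | 1.5 | 7.0 |
| 2.5 | 0.5 | 1.89 | 3 | 2.8 |
| 3.0 | 1.0 | 2.87 | 4 | 1.1 |
| 3.0 | 1.5 | 3.63 | 5 | 0.71 |
| 3.0 | $\le3.0$ | 6.03 | 10 | 0.27 |

*Table 2. Leading-order guarantees from (6) and (18), for unpolarized beams.*

The last row needs no measurement of the neutralino mass, only the knowledge that it does not exceed the gluino mass. In that situation (6) gives $k=m_{\tilde g}+11$ GeV, and the examples in Section 4 show that a chargino as heavy as the gluino is then possible. Planning from the gluino mass alone thus requires $\sqrt s\gtrsim2m_{\tilde g}$ for chargino pairs. Establishing that the neutralino is light can reduce this energy by a factor of up to about four.

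## 8 What Could Go Wrong?

The inequalities are exact for the tree-level mass matrices and Born cross section. I have not proved versions for loop-corrected pole masses [16] or rates, and corrections to the latter can reach 10–20% [12,17]. A collider design would need a corresponding margin.

Corrections to the sum rule are easier to include, because (3) does not assume it. If two-loop running or thresholds add a term $\Delta$ to the right side of (2), then $\bar m$ increases by at most $|\Delta|$. For example, the higgsino loop adds $(\frac35,1,0)L/16\pi^2$ to $M_i/g_i^2$, with $|L|\le m_A$ [9]. In the mirage family this gives $\Delta=3\alpha_2L/16\pi$, whose magnitude is below 20 GeV for $m_A\le10$ TeV.

Some relation among the gaugino masses is indispensable for (18). Without one, $M_2$ and $\mu$ could be sent to infinity at fixed $M_1$ and $M_3$. The mass bound also relies on the MSSM neutralino content, since a light singlino could lower $m_\chi$ without affecting the charginos.

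Finally, (18) counts produced pairs. The detection efficiency depends on the decay modes and mass splittings, which are studied in [12,18].

## 9 Conclusions

The expectation that the LHC could set the energy of a lepton collider survives far beyond the CMSSM, provided that the neutralino mass is used along with the gluino mass. For each of the two-source families considered here, these two numbers bound the chargino threshold for arbitrary mixing and phases. In the mirage family the leading-order bound on the chargino mass is within 18 GeV of the best possible one in the range of interest. Above threshold there is a minimum rate that sneutrino exchange cannot remove.

A gluino discovery would therefore present a lepton collider with a definite test. Either charginos are produced at no less than the rate (18), up to radiative corrections, or an entire family of supersymmetry-breaking mechanisms is excluded within the MSSM.

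## References

1. J. Ellis, *Outlook from SUSY07*, arXiv:0710.4959.
2. A. Blondel *et al.*, hep-ph/0609102.
3. X. Cid Vidal *et al.*, arXiv:1812.07831.
4. R. Barbieri and G. F. Giudice, Nucl. Phys. B **306** (1988) 63.
5. P. N. Pandita, hep-ph/9701411.
6. K. Huitu, J. Laamanen and P. N. Pandita, hep-ph/0303262; K. Huitu, J. Laamanen, P. N. Pandita and P. Tiitola, arXiv:1006.0661.
7. K. Choi and H. P. Nilles, hep-ph/0702146.
8. J. Hetzel, arXiv:1211.1157; K. Huitu, P. N. Pandita and P. Tiitola, arXiv:1505.03455.
9. S. Asai, T. Moroi, K. Nishihara and T. T. Yanagida, arXiv:0705.3086.
10. P. Athron *et al.*, arXiv:2609.12914; W. Ahmed, T. Li and S. Raza, arXiv:2610.04954.
11. S. Y. Choi, A. Djouadi, M. Guchait, J. Kalinowski, H. S. Song and P. M. Zerwas, hep-ph/0002033.
12. M. T. Núñez Pardo de Vera, M. Berggren and J. List, arXiv:2002.01239.
13. L. L. Everett, I.-W. Kim, P. Ouyang and K. M. Zurek, arXiv:0804.0592; K. Choi, K. S. Jeong, S. Nakamura, K. Okumura and M. Yamaguchi, arXiv:0901.0052.
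14. J. Ellis, K. Enqvist, D. V. Nanopoulos and K. Tamvakis, Phys. Lett. B **155** (1985) 381; S. P. Martin, arXiv:0903.3568.
15. G. Mahlon and S. Parke, hep-ph/9512264.
16. D. M. Pierce, J. A. Bagger, K. T. Matchev and R.-J. Zhang, hep-ph/9606211.
17. S. Heinemeyer and C. Schappacher, arXiv:1704.07627.
18. M. Berggren, arXiv:1308.1461.
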